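\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title[PL groups with global fixed points]{Groups of piecewise linear homeomorphisms with global fixed points: a short proof of Farley's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_{n,\ell}$ be the group of $n$-adic piecewise linear homeomorphisms of $[r_1,r_k]$ that fix each entry of $\ell=(r_1,\dots,r_k)$. Farley proved that $G_{n,\ell}$ is a diagram group over an explicit semigroup presentation, that it has type $F_\infty$ if $\ell$ is rational, and that it is not finitely generated otherwise.

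We give a short proof. The isomorphism is written down directly on edge paths of the Squier complex. For the $F_\infty$ property, one explicit homeomorphism shows that $G_{n,\ell}$ is an ascending HNN extension of a product of Thompson groups, up to a finitely generated abelian quotient.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and put $\Lambda=\Z[1/n]$. For a compact interval $I$, the Bieri--Strebel group $G(I;\Lambda,\langle n\rangle)$ of \cite{BS} consists of the increasing piecewise linear homeomorphisms of $I$ that preserve $\Lambda\cap I$, whose slopes are powers of $n$, and whose finitely many breakpoints lie in $\Lambda$. The interval $[0,1]$ gives the generalized Thompson group $F_n$.

\begin{definition}(The groups $G_{n,\ell}$)
Let $\ell=(r_1,\dots,r_k)$, where $k\ge 2$ and $0\le r_1<\dots<r_k\le1$, and let $I=[r_1,r_k]$. Then $G_{n,\ell}$ is the pointwise stabilizer of $\ell$ in $G(I;\Lambda,\langle n\rangle)$.
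\end{definition}

Our purpose is to give a simple proof of the main theorem of \cite{Far26}.

\begin{theorem}[Farley]\label{thm:main}
There are a semigroup presentation $\cP_{n,\ell}$ and a word $\omega_{n,\ell}$, computable from the $n$-ary expansions of the $r_i$, such that
\[ G_{n,\ell}\cong D(\cP_{n,\ell},\omega_{n,\ell}). \]
If every $r_i$ is rational, then $\cP_{n,\ell}$ is finite and $G_{n,\ell}$ has type $F_\infty$. If some $r_i$ is irrational, then $\cP_{n,\ell}$ is infinite and $G_{n,\ell}$ is not finitely generated.
\end{theorem}

The proof in \cite{Far26} passes from an inverse semigroup to an expansion set, and then to a CAT(0) cubical complex. It identifies the quotient of that complex with a Squier complex, and it finishes with a general finiteness template based on Brown's criterion. We keep Farley's presentation and replace these steps by two independent observations.

First, each letter of $\cP_{n,\ell}$ is the left side of exactly one relation. Every loop in the Squier complex is therefore a sequence of subdivisions followed by the reverse of another such sequence, and a pair of subdivisions is a homeomorphism. Second, if $\ell$ is rational, then a single element $t$ repels from all of the $r_i$ at once. Together with the elements that are trivial near $\ell$, it generates an ascending HNN extension of a product of Thompson groups, and the quotient by this subgroup is abelian. Apart from textbook facts, the proof quotes only Brown's 1987 theorem that the Thompson groups have type $F_\infty$ \cite{B87}. The last section shows how to do without that too.

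Both observations have precedents. The first adapts the tree-pair description of $F=F_2$ as a diagram group, due to Guba and Sapir \cite{GS97,GS99}. Golan-Polak and Sapir \cite{GPS} showed that stabilizers in $F$ are diagram groups, as are all closed subgroups; see \cite{GoES} for closed subgroups of $F_n$. The second builds on the use of ascending HNN extensions by Kochloukova, Mart\'{\i}nez-P\'erez and Nucinkis \cite[\S4]{KMN} for groups supported on a half-line, by Golan and Sapir \cite{GoS} for stabilizers in $F$, and by Belk, Hyde and Matucci \cite{BHM} for stabilizers in $V_{n,r}$. The last two papers use iterated extensions, with stable letters that generate the groups of germs at the fixed points. For $n>2$ such generators cannot always be chosen independently in $G_{n,\ell}$ (Remark \ref{rem:parity}). Our argument needs no induction and does not determine the groups of germs. The argument for irrational points is the usual one, which \cite{GoS} credits to Savchuk.

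For $n=2$ there are two further approaches to the $F_\infty$ property. One, which \cite[\S9.3]{Far26} credits to Brin, uses the $\Sigma$-invariants of direct powers of $F$. The other is Golan's recent criterion for closed subgroups of $F$ \cite{Go26}, which rests on a finiteness theorem for diagram groups \cite[Theorem 9.3]{GS06}. Neither is used here.

Section \ref{sec:diagram} recalls diagram groups, and Section \ref{sec:pres} describes $\cP_{n,\ell}$ and $\omega_{n,\ell}$. Section \ref{sec:tiles} represents elements of $G_{n,\ell}$ by pairs of tilings, and Section \ref{sec:iso} proves the isomorphism. Section \ref{sec:fin} proves the finiteness statements and can be read on its own. Section \ref{sec:alt} is an optional supplement.

Throughout, $G=G_{n,\ell}$, and $\Aff$ is the group of maps $y\mapsto n^jy+b$ with $j\in\Z$ and $b\in\Lambda$. Each affine piece of an element of $G$ sends some point of $\Lambda$ into $\Lambda$, so it lies in $\Aff$. Thus $G$ consists of the homeomorphisms of $I$ that fix every $r_i$ and have finitely many pieces, all in $\Aff$, with breakpoints in $\Lambda$.

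\section{Diagram groups}\label{sec:diagram}

\begin{definition}\cite{GS97} (The Squier complex; diagram groups)
Let $\cP=\langle\Sigma\mid\mathcal R\rangle$ be a semigroup presentation, with relations written $w\to w'$. The \emph{Squier complex} has a vertex for each non-empty word over $\Sigma$. It has an edge $(u,w\to w',v)$ from $uwv$ to $uw'v$ for each relation and all words $u,v$. Whenever a word contains two disjoint occurrences of left sides of relations, a square is attached along the two paths that apply these relations in the two possible orders.

The \emph{diagram group} $D(\cP,\omega)$ is the fundamental group of this complex at the vertex $\omega$.
\end{definition}

This is the definition used in \cite{Far26}. It agrees with the definition by diagrams \cite[Theorem 6.1]{GS97}. An edge path is \emph{positive} if it crosses every edge forwards. Paths are concatenated from left to right, and homotopies fix endpoints.

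\section{The presentation and an example}\label{sec:pres}

Choose the $n$-ary expansion of $r_i$ that does not end in repeated $(n-1)$s if $i<k$, and the one that does not end in repeated $0$s if $i=k$. A \emph{tail} of $r_i$ is what remains of this expansion after deleting a finite, possibly empty, prefix.

\begin{definition}(The presentation $\cP_{n,\ell}$)\label{def:P}
The alphabet $\Sigma$ consists of a letter $x$ and the symbols $[i,s]$, where $s$ is a tail of $r_i$, subject to the identifications
\[ [1,ds]=[1,s]\ \text{ for the digit } d=n-1,\qquad [k,ds]=[k,s]\ \text{ for the digit } d=0. \]
Call a tail \emph{reduced} if it cannot be shortened by these rules. By our choice of expansions, every letter other than $x$ has a unique reduced tail $ds$, with $d$ a digit. The relations are $x\to x^n$ and, for reduced tails $ds$,
\begin{align*}
[1,ds]&\to[1,s]\,x^{n-1-d},\\
[i,ds]&\to x^d\,[i,s]\,x^{n-1-d}\qquad(1<i<k),\\
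[k,ds]&\to x^d\,[k,s].
\end{align*}
Each letter $a$ is the left side of exactly one relation $a\to w_a$, and $|w_a|\ge2$.
\end{definition}

This is the presentation of \cite{Far26}, where tails appear as states of automata. A rational number has finitely many tails, which can be read from its preperiod and period. The tails of an irrational number are pairwise distinct and infinitely many of them are reduced, so its letters and relations can be listed digit by digit. In particular, $\cP_{n,\ell}$ is finite if and only if every $r_i$ is rational.

For a finite digit string $\sigma$, the \emph{standard interval} $J_\sigma$ is the closed interval of numbers having an expansion that begins with $\sigma$. Two intervals \emph{overlap} if their interiors meet. An interval $[\alpha,\beta]$ \emph{carries} $r_i$ if $\alpha\le r_i<\beta$ when $i<k$, and if $\alpha<r_k\le\beta$ when $i=k$. So $J_\sigma$ carries $r_i$ exactly when $\sigma$ is a prefix of the chosen expansion of $r_i$.

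\begin{definition}(Labels; the word $\omega_{n,\ell}$)\label{def:omega}
A standard interval $J_\sigma$ is \emph{admissible} if it overlaps $I$ and carries at most one $r_i$. Its \emph{label} is $[i,s]$ if it carries $r_i$ and the chosen expansion of $r_i$ is $\sigma s$. Its label is $x$ if it carries no $r_i$.

Starting from $[0,1]$, repeatedly cut into $n$ equal parts any interval that carries two or more of the $r_i$. This stops, because the $k$ expansions are distinct. The resulting intervals that overlap $I$ are the maximal admissible intervals. Their labels, read from left to right, spell $\omega=\omega_{n,\ell}$.
\end{definition}

\begin{example}\label{ex}
Let $n=3$ and $\ell=(1/6,1/2)=(.0\overline1,\,.\overline1)$. Put $B=[1,0\overline1]$, $C=[1,\overline1]$ and $E=[2,\overline1]$. The relations are
\[ B\to Cxx,\qquad C\to Cx,\qquad E\to xE,\qquad x\to xxx. \]
The maximal admissible intervals are $[0,1/3]$ and $[1/3,2/3]$, so $\omega=CE$.
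\end{example}

\section{Tilings and the elements of $G_{n,\ell}$}\label{sec:tiles}

\begin{definition}(Tiles and their children)
A \emph{tile} is a set $T=J\cap I$ with $J$ admissible. Note that $T$ and $J$ carry the same points $r_i$. Let $\widehat T$ be the smallest standard interval containing $T$. Cut $\widehat T$ into $n$ equal parts, keep those that overlap $I$, and intersect them with $I$. The resulting tiles are the \emph{children} of $T$.
\end{definition}

\begin{lemma}\label{lem:tiles}(Labels of tiles)
\begin{enumerate}
\item The label of an admissible interval $J$ depends only on the tile $J\cap I$. We call it the label of that tile.
\item If $T$ has label $a$, then the labels of its children spell $w_a$.
\item If $T$ and $T'$ have the same label, then the increasing affine bijection $T\to T'$ lies in $\Aff$, fixes the point $r_i$ carried by $T$ (if any), and maps children to children.
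\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=[\alpha,\beta]$ be admissible. The tile $T=J\cap I$ is $[r_1,\beta]$ if $J$ carries $r_1$, it is $[\alpha,r_k]$ if $J$ carries $r_k$, and it is $J$ otherwise. So $T$ lies in one of the $n$ parts of $J$ in just two cases: $J$ carries $r_1$ and the next digit of $r_1$ is $n-1$, or $J$ carries $r_k$ and the next digit of $r_k$ is $0$. These are the cases in which the tail is not reduced, and passing to that part does not change the label. This proves (1), and shows that the tail at $\widehat T$ is reduced.

If that tail is $ds$, then one part of $\widehat T$ has label $[i,s]$. The $d$ parts to its left and the $n-1-d$ parts to its right carry nothing. The former are discarded when $i=1$, and the latter when $i=k$. This proves (2), the case $a=x$ being clear.

For (3), write $\widehat T=J_\sigma$ and $\widehat{T'}=J_\tau$. The prefix replacement $.\sigma z\mapsto.\tau z$ lies in $\Aff$ and maps the parts of $J_\sigma$ to those of $J_\tau$. If the tiles carry $r_i$, it fixes $r_i$, because the two reduced tails agree. By the description of $J\cap I$ above, it maps $T$ onto $T'$ and children to children.
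\end{proof}

A \emph{tiling} is a subdivision of $I$ into finitely many tiles. Its \emph{word} is the sequence of their labels. To \emph{split} a tile is to replace it by its children. Let $\cT_0$ be the tiling given by the maximal admissible intervals; its word is $\omega$.

\begin{lemma}\label{lem:split}(Splitting)
Every tiling $\cT$ is obtained from $\cT_0$ by finitely many splittings.
\end{lemma}

\begin{proof}
By maximality, $\cT$ refines $\cT_0$. Overlapping standard intervals are nested, so a tile properly contained in a tile $T$ lies in a child of $T$. Hence, if $\cT$ properly refines a tiling $\cS$, it still refines $\cS$ after we split a tile of $\cS$ that is not in $\cT$. Each splitting increases the number of tiles, so we eventually reach $\cT$.
\end{proof}

For a tiling $\cT$ with $m$ tiles, let $\phi_\cT\colon[0,m]\to I$ be the increasing homeomorphism that maps the successive unit intervals affinely onto the successive tiles.

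\begin{lemma}\label{lem:pairs}(Pairs of tilings)
The elements of $G$ are exactly the maps $\phi_\cT\phi_\cS^{-1}$, where $\cS$ and $\cT$ are tilings with the same word.
\end{lemma}

\begin{proof}
Every $r_i$ is carried by a tile of $\cS$, and endpoints of tiles in the interior of $I$ lie in $\Lambda$. So such a map lies in $G$ by Lemma \ref{lem:tiles}(3).

Conversely, let $h\in G$. Take $m$ so large that all breakpoints of $h$ lie in $n^{-m}\Z$, the standard intervals of length $n^{-m}$ carry at most one $r_i$ each, and every affine piece $y\mapsto n^jy+b$ of $h$ has $j\le m$ and $b\in n^{j-m}\Z$. Let $\cS$ be the tiling given by the admissible intervals of length $n^{-m}$.

Let $J$ be one of these intervals, let $T=J\cap I$, and let $g\in\Aff$ agree with $h$ on $T$. By the choice of $m$, the interval $g(J)$ is standard. If $J$ extends beyond an endpoint of $I$, then $g$ fixes that endpoint, so $g(J)\cap I=h(T)$. Since $h$ is increasing and fixes each $r_i$, the intervals $T$ and $h(T)$ carry the same points. Hence $g(J)$ is admissible. Finally, $g\colon J\to g(J)$ is a prefix replacement fixing the carried point, if there is one, so $J$ and $g(J)$ have the same label. Therefore $\cT=h(\cS)$ is a tiling with the same word as $\cS$, and $h=\phi_\cT\phi_\cS^{-1}$.
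\end{proof}

\section{Isomorphism of $D(\cP_{n,\ell},\omega_{n,\ell})$ with $G_{n,\ell}$}\label{sec:iso}

By Lemma \ref{lem:tiles}(2), the edges leaving the word of a tiling correspond to the splittings of its tiles. A positive path $p$ from $\omega$ is thus a sequence of splittings of $\cT_0$. It ends in a tiling $\cT_p$ whose word is the terminal vertex of $p$. By Lemma \ref{lem:split}, every tiling has the form $\cT_p$.

\begin{lemma}\label{lem:paths}(Positive paths)
\begin{enumerate}
\item Every edge loop at $\omega$ is homotopic to $pq^{-1}$ for some positive paths $p,q$ from $\omega$.
\item Positive paths $p,q$ from $\omega$ with $\cT_p=\cT_q$ are homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that the loop contains $e^{-1}f$, where $e$ and $f$ are positive edges with the same initial vertex. If they rewrite the same occurrence of a letter, then $e=f$ and we cancel them. Otherwise they are two sides of a square, and we replace $e^{-1}f$ by the opposite sides $f'(e')^{-1}$. Either move reduces the number of pairs consisting of a backward edge and a later forward edge. When there are no such pairs, the loop has the required form.

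(2) We allow any initial tiling and induct on the length of $p$. If $p$ is empty, then so is $q$. Otherwise $p$ begins by splitting a tile $T$, which $q$ must also split at some step. The earlier steps of $q$ take place outside $T$, so we can move this step to the front of $q$, one square at a time. The two paths now have the same first edge, and induction applies to the rest.
\end{proof}

\begin{theorem}\label{thm:iso}(The isomorphism)
$D(\cP_{n,\ell},\omega_{n,\ell})\cong G_{n,\ell}$.
\end{theorem}

\begin{proof}
For each letter $a$, cut $[0,1]$ into $|w_a|$ parts in the proportions in which a tile labelled $a$ is cut by its children. By Lemma \ref{lem:tiles}(3), the choice of tile is irrelevant. If $a$ labels no tile, as happens for $B$ in Example \ref{ex}, use equal parts. Let $\rho_a\colon[0,|w_a|]\to[0,1]$ map the successive unit intervals affinely onto these parts. To an edge $e=(u,a\to w_a,v)$ assign the homeomorphism
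\[ \rho(e)\colon[0,|uw_av|]\longrightarrow[0,|uav|] \]
that is a translated copy of $\rho_a$ on the unit intervals corresponding to $w_a$, and a translation on every other unit interval.

Extend $\rho$ to edge paths by $\rho(e^{-1})=\rho(e)^{-1}$ and $\rho(\gamma\gamma')=\rho(\gamma)\circ\rho(\gamma')$. The two paths across a square give the same map, since they rewrite different letters. So $\rho(\gamma)$ depends only on the homotopy class of $\gamma$, and
\[ \Phi(\gamma)=\phi_{\cT_0}\,\rho(\gamma)\,\phi_{\cT_0}^{-1} \]
defines a homomorphism from $D(\cP_{n,\ell},\omega)$ to the homeomorphism group of $I$.

By construction, splitting a tile of $\cT$ along an edge $e$ changes $\phi_\cT$ to $\phi_\cT\,\rho(e)$. Hence $\phi_{\cT_p}=\phi_{\cT_0}\,\rho(p)$ for every positive path $p$ from $\omega$. If $p$ and $q$ are two such paths with the same terminal vertex, then
\[ \Phi(pq^{-1})=\phi_{\cT_p}\,\phi_{\cT_q}^{-1}. \]
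By Lemmas \ref{lem:paths}(1), \ref{lem:split} and \ref{lem:pairs}, the image of $\Phi$ is $G$. If $\Phi(pq^{-1})$ is the identity, then $\cT_p=\cT_q$, and $pq^{-1}$ is null-homotopic by Lemma \ref{lem:paths}(2). So $\Phi$ is injective.
\end{proof}

\section{Finiteness properties}\label{sec:fin}

\subsection{Two classical facts}

\begin{itemize}
\item[(F1)] For every positive integer $m$, the Thompson group $G([0,m];\Lambda,\langle n\rangle)$ has type $F_\infty$ \cite[\S4]{B87}. Conjugating by $y\mapsto n^j(y-\alpha)$ with $j$ large, we get the same for $G([\alpha,\beta];\Lambda,\langle n\rangle)$ whenever $\alpha<\beta$ lie in $\Lambda$.
\item[(F2)] The class of groups of type $F_\infty$ contains the finitely generated abelian groups, and it is closed under group extensions and ascending HNN extensions \cite[\S\S7.1--7.2]{Geo}.
\end{itemize}

\subsection{Finiteness properties of $G_{n,\ell}$}

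By a \emph{side} of $r_i$ we mean a side that lies in $I$. There are $2k-2$ sides in all.

\begin{lemma}\label{lem:t}(A repelling element)
If every $r_i$ is rational, then there are $\lambda>1$ and $t\in G$ such that $t$ has slope $\lambda$ on every side of every $r_i$.
\end{lemma}

\begin{proof}
Choose a positive integer $Q$ coprime to $n$ with $Qr_i/(n-1)\in\Lambda$ for all $i$, and a power $\lambda>1$ of $n$ with $\lambda\equiv1\pmod Q$. Then $\kappa=(\lambda-1)/(n-1)$ is an integer, and $\kappa r_i\in\Lambda$ for all $i$.

On each side of each $r_i$, pick a nearby point $c\in\Lambda$ and put $c'=c+n\kappa(c-r_i)$, which is also in $\Lambda$. Take the points $c$ so close to the $r_i$ that the segments from $r_i$ to $c'$ lie in $I$ and do not overlap. Define
\[
t(y)=\begin{cases}
r_i+\lambda(y-r_i)&\text{for $y$ between $r_i$ and $c$},\\
c'+(y-c')/n&\text{for $y$ between $c$ and $c'$},\\
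y&\text{elsewhere}.
\end{cases}
\]
The first two formulas both give $c+(n-1)\kappa(c-r_i)$ at $y=c$, so $t$ is a homeomorphism. All three formulas lie in $\Aff$, and the breakpoints are the points $c$ and $c'$. Hence $t\in G$.
\end{proof}

\begin{theorem}\label{thm:fin}(Finiteness properties)
If every $r_i$ is rational, then $G$ has type $F_\infty$. Otherwise $G$ is not finitely generated.
\end{theorem}

\begin{proof}
Suppose that every $r_i$ is rational. The base-$n$ logarithms of the slopes on the sides of the $r_i$ define a homomorphism $G\to\Z^{2k-2}$. Its kernel $N$ consists of the elements that are the identity near every $r_i$. Let $t$ be as in Lemma \ref{lem:t}, and put $M=N\langle t\rangle$. Then $M$ is normal in $G$, and $G/M$ is finitely generated abelian. By (F2), it suffices to show that $M$ has type $F_\infty$.

Let $U$ be the union of the segments from $r_i$ to $c$ in the construction of $t$, and let $H\le N$ consist of the elements that are the identity on $U$. The complement of $U$ in $I$ is a union of $k-1$ intervals with endpoints in $\Lambda$. So $H$ is a direct product of $k-1$ of the groups in (F1), and it has type $F_\infty$.

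For $j\ge0$, the group $t^{-j}Ht^j$ consists of the elements that are the identity on $t^{-j}(U)$. The map $t^{-j}$ shrinks each segment of $U$ towards its $r_i$ by the factor $\lambda^{-j}$. Therefore
\[ H\le t^{-1}Ht\le t^{-2}Ht^2\le\cdots\qquad\text{and}\qquad\bigcup_{j\ge0}t^{-j}Ht^j=N. \]
It follows that the ascending HNN extension of $H$ along $h\mapsto tht^{-1}$ maps onto $M$. Each of its elements has the form $t^{-j}ht^{j'}$ with $h\in H$. If such an element maps to the identity, then its slope at $r_1$ gives $j=j'$, and so $h=1$. Thus $M$ is this HNN extension, and it has type $F_\infty$ by (F2).

Now suppose that $r_i$ is irrational. The only member of $\Aff$ that fixes $r_i$ is the identity, so each element of $G$ is the identity near $r_i$. A finitely generated subgroup therefore fixes a neighborhood of $r_i$ in $I$ pointwise. But every such neighborhood contains a standard interval that misses $\ell$, and this interval supports a copy of $F_n$ inside $G$. Hence $G$ is not finitely generated.
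\end{proof}

Theorem \ref{thm:main} follows from Theorems \ref{thm:iso} and \ref{thm:fin} and the description of $\cP_{n,\ell}$ and $\omega_{n,\ell}$ in Section \ref{sec:pres}.

\begin{remark}\label{rem:parity}(The slopes are not independent)
In Example \ref{ex}, the two edges from $CE$ to $CxE$ give an element with slope $3$ at $1/6$ and slope $1/3$ at $1/2$. However, no element has slope $3$ at $1/6$ and slope $1$ at $1/2$. Indeed, the constant term of an affine piece does not change modulo $(n-1)\Lambda=2\Lambda$ across a breakpoint, whereas it would have to be $-1/3$ at one end and $0$ at the other. In the proof above, all such constraints disappear into the quotient $G/M$.
\end{remark}

\section{An alternate approach}\label{sec:alt}

The proof of Theorem \ref{thm:main} is complete. For the reader who prefers not to assume (F1), we also derive the $F_\infty$ property directly from Theorem \ref{thm:iso}. The method is the collapsing argument of Brown and Geoghegan \cite{BG,B92}, which Guba and Sapir applied to complete presentations in \cite[\S9]{GS06}. Here we collapse only along $x\to x^n$, so completeness is not needed. Assume that $\ell$ is rational, so that $\Sigma$ is finite.

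\subsection{A classifying space}
Add a barred copy $\bar a$ of each letter $a$. Regard a word with $m$ barred letters as an $m$-cube, whose facets arise by replacing one $\bar a$ with $a$ or with $w_a$. Let $K$ be the component of $\omega$ in the resulting cube complex. Its $2$-skeleton is the component of $\omega$ in the Squier complex, so $\pi_1(K)\cong G$.

The link of a vertex $w$ has one vertex for each occurrence in $w$ of a side of a specified relation. Its simplices are the sets of pairwise disjoint occurrences, so it is a flag complex. By Gromov's criterion, a simply connected cube complex with flag links is CAT(0), hence contractible; see \cite[Appendix B]{Leary} for unbounded dimension. Thus $K$ is a $K(G,1)$, as first shown for all diagram groups in \cite{Far03}.

\subsection{Collapsing}
A \emph{slot} in a cube is an occurrence of $x^n$ or of $\bar x$ that is not immediately preceded by $x$. A cube with no slot is \emph{critical}. The relations preserve the number of letters other than $x$, so an $m$-cube has at most $k+m$ such letters, barred or not. A critical cube has no subword $x^n$, so a critical $m$-cube has length less than $n(k+m+1)$. Hence there are finitely many critical cubes in each dimension.

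The other cubes fall into pairs, a \emph{lower} cube $ux^nv$ and an \emph{upper} cube $u\bar xv$, where $u$ contains no slot and does not end in $x$. Let $\|z\|$ be the length of $z$ after each $\bar a$ is replaced by $w_a$. Give both cubes of a pair the \emph{weight}
\[ \bigl(\,\|u\bar xv\|,\ \text{the number of barred letters other than }\bar x,\ \|u\|\,\bigr), \]
and order weights lexicographically. The facets of $u\bar xv$ other than its partner arise in four ways.
\begin{itemize}
\item Replacing some $\bar a$ by $a$ lowers the first entry.
\item Replacing some $\bar a\ne\bar x$ by $w_a$ keeps the first entry and lowers the second.
\item Replacing an $\bar x$ in $u$ by $x^n$ keeps the first two entries and creates an earlier slot, which lowers the third.
\item Replacing an $\bar x$ in $v$ by $x^n$ gives an upper cube.
\end{itemize}
So each of these facets is critical, upper, or of smaller weight.

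Now build $K$ inductively. Suppose that we have the $(m-1)$-skeleton and all critical and upper $m$-cubes. Add the lower $m$-cubes together with their partners, in order of weight. By the list above, each addition is an elementary expansion, which does not change the homotopy type. Then attach the critical $(m+1)$-cubes. It follows that $K$ is homotopy equivalent to a CW complex with one cell for each critical cube, and so $G$ has type $F_\infty$.

\end{document}
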